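# Optimal sign recovery and sup-norm estimation in high-dimensional heteroscedastic mean regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sparse linear regression with random design. The errors are conditionally centered, may depend arbitrarily on the covariates, and have only an unconditional moment of order $m\in(1,2]$. For well-conditioned sub-Gaussian covariates we construct a polynomial-time estimator which recovers the signs of an $s$-sparse vector once $n\gtrsim s\log(ep/s)$ and the non-zero coefficients exceed a multiple of $\sigma(\log(p)/n)^{1-1/m}$. This signal strength is optimal, and the estimator attains the oracle rate in the $\ell_\infty$ norm. For $m=2$, Hermann and Holzmann required $n\gtrsim s^2\log(p)$, coefficients larger by a factor $s$, a stronger moment assumption and an $\ell_\infty$ condition on the inverse covariance. We also determine the minimax $\ell_\infty$ rate without a beta-min condition for $s\le p^{1/3}$, and show that exhaustive search extends the sign recovery result to heavy-tailed covariates.

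*Keywords.* beta-min condition, heavy tails, heteroscedasticity, minimax rates, multi-stage LASSO, sign recovery, trimming

## 1 Introduction

When features far outnumber observations, one often wants to know which regression coefficients are non-zero and what their signs are. For Gaussian errors, about $s\log(p/s)$ observations and coefficients of size $\sigma(\log(p)/n)^{1/2}$ are what this takes (Wainwright, 2009; Zhang, 2013; Ndaoud and Tsybakov, 2020). We show that the same suffices if the errors merely have a finite variance, however they depend on the covariates.

We work in the model

$$Y_i=X_i^\top\beta^*+\varepsilon_i,\qquad \mathbb E[\varepsilon_i\mid X_i]=0, \tag{1}$$

with independent and identically distributed pairs $(X_i,\varepsilon_i)$ and a vector $\beta^*\in\mathbb R^p$ whose support $S$ has at most $s$ elements, $1\le s\le p$. Write $\beta^*_{\min}=\min_{j\in S}|\beta_j^*|$ and $\Sigma=\mathbb E[X_1X_1^\top]$.

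Rates in $\ell_1$ and $\ell_2$ for the Huber LASSO in this model are due to Fan, Li and Wang (2017) and Sun, Zhou and Fan (2020). Hermann and Holzmann (2020, Theorem 2) proved sign-consistency and the $\ell_\infty$ rate $(\log(p)/n)^{1/2}$ for an adaptive LASSO with pseudo Huber loss. They assume sub-Gaussian covariates, bounded eigenvalues of $\Sigma$, and, for some $q>1$,

$$n\gtrsim s^2\log (p),\quad \beta^*_{\min}\gtrsim s\Big(\frac{\log (p)}{n}\Big)^{1/2},\quad \|(\Sigma_{SS})^{-1}\|_{\infty\to\infty}\lesssim1,\quad \mathbb E\big[\mathbb E[\varepsilon_1^2\mid X_1]^q\big]\lesssim1. \tag{2}$$

Without the third condition they need $s\le\log(p)$ and lose a factor $\sqrt s$ in the rate. Their Theorem 1 has better scalings, but presupposes an initial estimator which already attains the $\ell_\infty$ rate.

The closest other result is that of Pan, Sun and Zhou (2021) on iteratively reweighted Huber regression. For a bounded conditional variance they obtain the oracle $\ell_2$ rate under $n\gtrsim s\log(p)$ and a beta-min condition of the optimal order. Their selection consistency needs in addition $n\gtrsim s^2$, stronger moments and anti-concentration of the errors. Sample sizes nearly linear in $s$ are reached for exact recovery by Ndaoud and Tsybakov (2020), who also allow heavy tails, and for $\ell_\infty$ estimation by Chen, Li, Tian and Zhu (2026). Both papers treat isotropic designs and noise independent of the design. Zhou, Zhang, Zhang and Wang (2026) give nearly optimal $\ell_2$ rates for heavy-tailed designs.

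In this paper the first two conditions in (2) are replaced by $n\gtrsim s\log(ep/s)$ and $\beta^*_{\min}\gtrsim(\log(p)/n)^{1/2}$, the third is dropped, and the fourth becomes $\mathbb E[\varepsilon_1^2]\lesssim1$. We also cover infinite variance and prove matching lower bounds. The estimator differs from the two-stage adaptive LASSO, about which we make no new claim.

The main difficulty is that the score of the oracle estimator need not be uniformly small. Even for Gaussian covariates, $\mathbb E[\varepsilon_1^2X_{1j}^2]$ can be infinite although $\mathbb E[\varepsilon_1^2]$ is finite. We show by a leave-out argument that the score is too large in only logarithmically many coordinates, so that a multi-stage LASSO misses few variables. A bias correction with *bounded* weights then finds the rest.

Section 2 defines the estimator and Section 3 states the results. Section 4 concludes. The main steps of the proofs are in Section 5, and three technical lemmas are proved in the appendix.

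## 2 The multi-stage LASSO with trimmed bias correction

We suppose that the sample consists of four blocks of $n$ observations, which affects constants only. The design matrix, responses and errors of the block in use are $\mathbb X$, $Y$ and $\varepsilon$. We write $\|y\|_n=\|y\|_2/\sqrt n$, and $v_A$ agrees with $v$ on $A$ and vanishes elsewhere. For a confidence parameter $\delta\in(0,1)$ put

$$L=\log(ep/\delta).$$

The map $\operatorname{trim}_\ell$ sets the $\lceil 8\ell\rceil$ entries of largest modulus of a vector to zero.

The constants $c_0,\kappa\in(0,1)$ and $B\ge1$ come from Lemma 1 and depend only on the design constant $K$ of Assumption 1. Let $d$ be the largest integer with $d\log(e+p/d)\le c_0n$, and set

$$\bar s=\lfloor \kappa^2d/(256B^2)\rfloor,\qquad \theta=32/\kappa^2 .$$

**Step 1 (initial estimator, block 1).** Minimize $n^{-1}\|Y-\mathbb X\beta\|_1+2Bd^{-1/2}\|\beta\|_1$ and keep the $\bar s$ entries of largest modulus. Call the result $\hat\beta^{\rm init}$ and its support $T_0$.

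**Step 2 (screening, block 2).** Let $\tilde R=\operatorname{trim}_L(Y-\mathbb X\hat\beta^{\rm init})$. For $\lambda>0$, start from $U_0=T_0$ and compute, for $t=1,\dots,t_*=\lceil\log n\rceil$,

$$\gamma^t\in\arg\min_\gamma\Big\{\tfrac12\|\tilde R-\mathbb X\gamma\|_n^2+\lambda\|\gamma_{U_{t-1}^c}\|_1\Big\},\qquad U_t=T_0\cup\{j:|\gamma^t_j|>\theta\lambda\}. \tag{3}$$

Put $T(\lambda)=U_{t_*}$. Run through $\lambda=2^{-l}\|\tilde R\|_n$, $l=0,\dots,\lceil\log_2n\rceil$, and add the sets $T(\lambda)$ to $T_0$ in this order. Stop before the union would exceed $5\bar s$ elements, and call it $T$. If $\tilde R=0$, take $T=T_0$.

**Step 3 (bias correction, block 3).** For a set $G$ of variables and $u\in\mathbb R^p$, let $a(G,u)\in\mathbb R^n$ be the solution of least Euclidean norm of

$$\|a\|_\infty\le\frac2\kappa,\qquad (n^{-1}\mathbb X^\top a-u)_G=0,\qquad \|n^{-1}\mathbb X^\top a-u\|_\infty\le\frac{2B}{\kappa\sqrt d}, \tag{4}$$

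or zero if there is none. For $b\in\mathbb R^p$ define

$$D_j(G,b,\ell)=b_j+n^{-1}\big\langle a(G,e_j),\operatorname{trim}_\ell(Y-\mathbb Xb)\big\rangle ,$$

and set $\tilde\beta_j=D_j(T,\hat\beta^{\rm init},L)$ for $j=1,\dots,p$.

**Step 4 (selection, block 3).** Given a threshold $t$, let $\hat S=\{j:|\tilde\beta_j|>t\}$. Put $\hat\beta_j=D_j\big(\hat S,\hat\beta^{\rm init}_{\hat S},\log(e|\hat S|/\delta)\big)$ for $j\in\hat S$, and $\hat\beta_j=0$ otherwise.

The procedure solves one linear program, $O(\log^2n)$ LASSO problems and $O(p)$ convex quadratic programs. The estimator $\tilde\beta$ uses $K$ and $\delta$, but neither $s$ nor any information on the errors. The fourth block is needed only for Theorem 2.

The individual steps have precedents. Step 1 is the LAD LASSO (Wang, 2013), and (3) is the multi-stage relaxation of Zhang (2013). Step 3 follows the debiasing of Zhang and Zhang (2014) and Javanmard and Montanari (2014), with exact orthogonality on a screened set as in Li, Zheng, Zhou and Zhu (2021). For trimming see Lugosi and Mendelson (2021). In low dimensions, Tajdini, Lee, Scarlett and Jamieson (2026) adapt to unknown conditional moments by pruning residuals after a LAD start.

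## 3 Sign-consistency and optimal rates in $\ell_\infty$ norm

**Assumption 1.** For some $m\in(1,2]$, $\sigma>0$ and $K\ge1$:

- (i) $\mathbb E|\varepsilon_1|^m\le\sigma^m$;
- (ii) $\lambda_{\min}(\Sigma)\ge K^{-2}$;
- (iii) $\mathbb P(|v^\top X_1|\ge t)\le2\exp(-t^2/(2K^2))$ for all unit vectors $v$ and all $t\ge0$.

Assumption 1 of Hermann and Holzmann (2020) implies this one with $m=2$. We write

$$\phi(\ell)=\sigma(\ell/n)^{1-1/m},\qquad\phi_n=\phi(L).$$

**Theorem 1 (Sign-consistency and $\ell_\infty$ rate in polynomial time).** *There are constants $C_1,C_2$, depending only on $K$, with the following property. In model (1) under Assumption 1, suppose that*

$$n\ge C_1\big(s\log(ep/s)+\log(1/\delta)\big), \tag{5}$$

*and let $k=\#\{j:0<|\beta^*_j|\le C_2\phi_n\}$ be the number of weak coefficients. Then with probability at least $1-\delta$ the following hold.*

*(a) Without any beta-min condition,*

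$$\|\tilde\beta-\beta^*\|_\infty\le C_2\,\phi_n\big(1+k\sqrt{L/n}\big). \tag{6}$$

*(b) If $\beta^*_{\min}>2C_2\phi_n$, then for every threshold with $C_2\phi_n\le t<\beta^*_{\min}-C_2\phi_n$,*

$$\operatorname{sign}(\hat\beta)=\operatorname{sign}(\beta^*)\qquad\text{and}\qquad\|\hat\beta-\beta^*\|_\infty\le C_2\,\sigma\Big(\frac{\log(es/\delta)}{n}\Big)^{1-1/m}. \tag{7}$$

**Remark 1.** For $m=2$ and $\delta=p^{-2}$, part (b) gives the conclusion of Theorem 2 of Hermann and Holzmann (2020) under $n\gtrsim s\log(ep/s)$, $\beta^*_{\min}\gtrsim\sigma(\log(p)/n)^{1/2}$ and finite variance alone. Unlike theirs, our constants do not depend on $\|\beta^*\|_2$.

**Remark 2 (The threshold).** One may take $t=C_2\phi_n$ or $t=\beta^*_{\min}/2$, or keep the $|S|$ largest entries of $\tilde\beta$. Some such input is unavoidable. Let the covariates be independent random signs. If $Y_i=X_{i1}$, then $\beta^*=e_1$ and there is no noise. If $Y_i$ is changed to $-X_{i1}(1-\pi)/\pi$ with probability $\pi$, then $\beta^*=0$ and the noise has finite variance. As $\pi\to0$ the two samples become indistinguishable.

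For $m<2$ and large $k$, the second term in (6) can be improved if computation is disregarded.

**Theorem 2 (Minimax $\ell_\infty$ rate).** *Under the conditions of Theorem 1 there is an estimator $\bar\beta$, using only $K$ and $\delta$, such that with probability at least $1-\delta$,*

$$\|\bar\beta-\beta^*\|_\infty\le C\sigma\Big\{\Big(\frac Ln\Big)^{1-1/m}+\Big(\frac{kL}n\Big)^{3/2-1/m}\Big\}, \tag{8}$$

*where $C$ depends only on $K$.*

The bounds (6) and (8) are of the same order if $m=2$ or $k\lesssim\sqrt{n/L}$. Exhaustive search also removes the need for light-tailed covariates.

**Theorem 3 (Heavy-tailed covariates).** *Replace (ii) and (iii) of Assumption 1 by*

$$\mathbb P(|v^\top X_1|\ge1/K)\ge1/K,\qquad\mathbb E(v^\top X_1)^2\le K^2\qquad\text{for all unit vectors }v. \tag{9}$$

*There are $C_1,C_2$ depending only on $K$, and an estimator using $K,\delta,s,\sigma,m$, which satisfies (7) with probability at least $1-\delta$ whenever (5) holds and $\beta^*_{\min}>2C_2\phi_n$.*

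**Theorem 4 (Lower bounds).** *Fix $m$ and $\sigma$, and consider samples of size $n$ from the laws satisfying (1) and Assumption 1 with $K=2$.*

*(a) Let $p\ge2$, $\delta\le1/4$ and $n\ge L$. No estimator recovers the signs with probability at least $1-\delta$ uniformly over $\beta^*\in\{0,\phi_ne_1/4,\dots,\phi_ne_p/4\}$. Hence none has $\ell_\infty$ error below $\phi_n/8$ with this probability. For $s\ge2$ the latter remains true, with $\phi(\log(es/\delta))$ in place of $\phi_n$, if $S$ is known and $\beta^*_{\min}$ is arbitrarily large.*

*(b) Let $2\le k\le p^{1/3}$ and $k\log(p)\le n$. For every estimator there is a law with $k$-sparse $\beta^*$ under which, with probability more than $1/5$, the $\ell_\infty$ error is at least $c\sigma(k\log(p)/n)^{3/2-1/m}$. Here $c>0$ is an absolute constant.*

**Remark 3 (Optimality).** By (a), the beta-min condition and the rate in (7) are optimal. For $1/p\le\delta\le1/5$ and $k\le p^{1/3}$, both terms in (8) are optimal.

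For $m=2$ and Gaussian errors, (b) is essentially due to Ren, Sun, Zhang and Zhou (2015) and Cai and Guo (2017), whose construction we adapt. It shows that under Assumption 1 alone, the rate $(\log(p)/n)^{1/2}$ cannot hold uniformly over $s$-sparse vectors when $s\log(p)\le n\ll s^2\log(p)$ and $s\le p^{1/3}$. Theorem 1 shows that this obstruction does not affect sign recovery.

Finally, let $m=2$, $s\le\sqrt p$, $1/p\le\delta\le1/2$ and $p$ be large. For standard Gaussian covariates, Gaussian errors and coefficients equal to $A\phi_n$, Fano's inequality shows that recovery requires $n\log(1+A^2sL/n)\gtrsim sL$; see Wainwright (2009). For fixed $A$ this forces $n\gtrsim sL$, so (5) is also of the right order there.

## 4 Conclusions

With finite error variance, arbitrary heteroscedasticity changes neither the signal strength nor the sample size needed for sign recovery by more than a constant, and this is achieved in polynomial time. Hermann and Holzmann (2020) asked about the restriction $s\le\log(p)$, about moments of order below two, and about data-driven robustification. Theorem 1 answers these three questions for the estimator of Section 2.

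Some questions remain open. We do not know whether Theorem 3, or Theorem 2 for $m<2$ and $k\gg\sqrt{n/L}$, can be achieved in polynomial time. We have not shown that the second term in (8) is necessary for $k>p^{1/3}$. The constants are not optimized, and we have not studied the numerical performance of the procedure.

## 5 Proofs: Main steps

### 5.1 Outline of the proof

1. The initial estimator has $\ell_2$ error of order $\sigma$ (Section 5.2).
2. With this accuracy, trimmed residuals give optimal deviation bounds for any bounded weights that depend on the design only. The error of Step 3 is therefore governed by $\|\beta^*_{T^c}\|_1$ (Section 5.3).
3. The oracle least squares fit and its score are accurate outside a set of logarithmic size (Section 5.4).
4. Hence Step 2 leaves little mass outside $T$, which proves Theorem 1 (Section 5.5).

Constants $c,C$ depend only on $K$ and may change from line to line, and $C_1$ is taken large enough. We always condition on the blocks used earlier. Each proof discards fewer than 40 events, each of probability at most $\delta/40$.

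### 5.2 Preparations

**Lemma 1 (Design).** *Under Assumption 1 there are $c_0,\kappa\in(0,1)$ and $B\ge1$ such that, if $d\log(e+p/d)\le c_0n$, then with probability at least $1-2e^{-c_0n}$, for all $u\in\mathbb R^p$,*

$$\|\mathbb Xu\|_n\le B\Big(\|u\|_2+\frac{\|u\|_1}{\sqrt d}\Big),\qquad \frac1n\|\mathbb Xu\|_1\ge\kappa\|u\|_2-B\frac{\|u\|_1}{\sqrt d}. \tag{10}$$

From now on we assume (10) for each block. Since $B\sqrt{\bar s/d}\le\kappa/16$, it gives

$$\tfrac\kappa2\|u\|_2\le n^{-1}\|\mathbb Xu\|_1\le\|\mathbb Xu\|_n\le2B\|u\|_2\qquad\text{if }\|u\|_1\le8\sqrt{\bar s}\,\|u\|_2. \tag{11}$$

Put $k_0=\lceil\log(en/L)\rceil$. The function $h(x)=x\log(e+p/x)$ is increasing. For $x\ge1$ it satisfies $h(x)\le2xL$ and $h(xs)\le2xs\log(ep/s)$. Thus (5) implies

$$n\ge C_1L,\qquad d\ge\bar s\ge cn/L,\qquad s+k_0\le\bar s/2,\qquad k_0\le C\sqrt{n/L}. \tag{12}$$

**Lemma 2 (Initial estimator).** *With probability at least $1-\delta/40$, the vector $\Delta=\beta^*-\hat\beta^{\rm init}$ satisfies $\|\Delta\|_2\le C\sigma$.*

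Both lemmas are proved in the appendix. As $\Delta$ has at most $2\bar s$ non-zero entries, (11) gives $\|\mathbb X\Delta\|_n\le C\sigma$ in the later blocks.

### 5.3 Trimming and bias correction

The next lemma uses no assumption on the design. It is essential that one vector $w$ serves all weight vectors $a$ at once. The row set $H$ is $\{1,\dots,n\}$ except in Section 5.7.

**Lemma 3 (Trimming).** *Let $\mathcal A$ be a non-empty finite family of $\mathbb R^n$-valued functions of $\mathbb X$. Let $\ell\ge\log(e|\mathcal A|/\delta)$ and $N=\lceil8\ell\rceil\le n$. With probability at least $1-\delta/40$ the following holds for every row set $H$ and every $\mu\in\mathbb R^n$ with $\|\mu_H\|_n\le\Lambda\sigma$. The vector $\tilde R=\operatorname{trim}_\ell((\mu+\varepsilon)_H)$ satisfies $\|\tilde R\|_n\le C_\Lambda\phi(\ell)\sqrt{n/\ell}$. Moreover, there is $w\in[0,1]^n$ with $\sum_iw_i\le N$ such that*

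$$\frac1n|\langle a,\tilde R-\mu\rangle|\le C_\Lambda\,\phi(\ell)\Big(\frac1N\sum_{i=1}^nw_ia_i^2\Big)^{1/2}\le C_\Lambda\,\phi(\ell)\,\|a\|_\infty \tag{13}$$

*for all $a\in\mathcal A$ supported in $H$. The constant $C_\Lambda$ depends only on $\Lambda$.*

*Proof.* Let $\tau=\sigma(n/\ell)^{1/m}$, so that $\tau\ell/n=\phi(\ell)$ and $\sigma\sqrt n\le\tau\sqrt\ell$. Define

$$\bar\varepsilon_i=\varepsilon_i\mathbf 1\{|\varepsilon_i|\le\tau\},\quad b_i=\mathbb E[\bar\varepsilon_i\mid X_i],\quad v_i=\mathbb E[\bar\varepsilon_i^2\mid X_i],\quad O=\{i:|\varepsilon_i|>\tau\}.$$

The four variables $\mathbf 1\{i\in O\}$, $|b_i|/\tau$, $\bar\varepsilon_i^2/\tau^2$ and $v_i/\tau^2$ lie in $[0,1]$ and have mean at most $\sigma^m/\tau^m=\ell/n$. For $b_i$ this uses $b_i=-\mathbb E[\varepsilon_i\mathbf 1\{|\varepsilon_i|>\tau\}\mid X_i]$. By Chernoff's bound, all four sums over $i$ are at most $N$, except with probability $4e^{-6\ell}$.

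*The centered part.* Fix $a\in\mathcal A$ and condition on $\mathbb X$. Let $\zeta_i=a_i(\bar\varepsilon_i-b_i)$ and $V=\sum_ia_i^2v_i$, and let $\zeta'$ be an independent copy of $\zeta$. With probability at least $1/2$ we have both $|\sum\zeta_i'|\le2\sqrt V$ and $\sum\zeta_i'^2\le4V$. By symmetry and Hoeffding's inequality, $|\sum(\zeta_i-\zeta_i')|$ exceeds $x(\sum(\zeta_i-\zeta'_i)^2)^{1/2}$ with probability at most $2e^{-x^2/2}$. Hence

$$\mathbb P\Big(\Big|\sum\zeta_i\Big|>x\Big(2\sum\zeta_i^2+8V\Big)^{1/2}+2\sqrt V\Big)\le4e^{-x^2/2}.$$

Take $x^2=12\ell$ and use $b_i^2\le v_i$. Except with probability $4|\mathcal A|e^{-6\ell}$,

$$|\langle a,\bar\varepsilon-b\rangle|\le C\sqrt\ell\,\Big(\sum_ia_i^2(\bar\varepsilon_i^2+v_i)\Big)^{1/2}\qquad\text{for all }a\in\mathcal A. \tag{14}$$

The discarded probability is at most $8|\mathcal A|e^{-6\ell}\le\delta/40$. The rest of the proof is deterministic.

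*The effect of trimming.* Let $R=(\mu+\varepsilon)_H$ and $Z=(\mu+\bar\varepsilon)_H$. These vectors agree outside $O$, and $\|Z\|_2\le(\Lambda+1)\tau\sqrt N$. Let $I$ be the set of trimmed indices. Since $|O|\le|I|$ and $I$ carries the largest entries of $R$,

$$\|R_{O\setminus I}\|_2\le\|R_{I\setminus O}\|_2\le\|Z\|_2 .$$

So $o=\tilde R-Z$ is supported in $I\cup O$ and has $\|o\|_2\le2\|Z\|_2$. This also gives the bound on $\|\tilde R\|_n$.

*Conclusion.* Put

$$w_i=\tfrac15\big(\mathbf 1\{i\in I\cup O\}+|b_i|/\tau+\bar\varepsilon_i^2/\tau^2+v_i/\tau^2\big),$$

so that $w\in[0,1]^n$ and $\sum w_i\le N$. For $a$ supported in $H$,

$$\langle a,\tilde R-\mu\rangle=\langle a,o\rangle+\langle a,b\rangle+\langle a,\bar\varepsilon-b\rangle .$$

Each term has modulus at most $C_\Lambda\tau\sqrt N(\sum w_ia_i^2)^{1/2}$, the first two by Cauchy–Schwarz and the third by (14). As $\tau N/n\le9\phi(\ell)$, (13) follows. ∎

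**Lemma 4 (Bias correction).** *The system (4) is solvable whenever $|G|\le64\bar s$ and $\|u\|_2\le1$. Fix such a $G$ and an $\bar s$-sparse vector $b$ supported in $G$ with $\|b-\beta^*\|_2\le C\sigma$. Let $J$ be a non-empty set of variables and $\log(e|J|/\delta)\le\ell\le L$. Then with probability at least $1-\delta/40$,*

$$\max_{j\in J}|D_j(G,b,\ell)-\beta_j^*|\le C\phi(\ell)+C\sqrt{L/n}\,\|\beta^*_{G^c}\|_1 .$$

*Proof.* The vectors $u$ for which (4) is solvable form a compact convex set. By (10), its support function at $v$ is

$$\frac2\kappa\Big(\frac{\|\mathbb Xv\|_1}n+\frac{B\|v_{G^c}\|_1}{\sqrt d}\Big)\ge\frac2\kappa\Big(\kappa-B\sqrt{|G|/d}\Big)\|v\|_2\ge\|v\|_2 .$$

The set therefore contains the unit ball. With $a_j=a(G,e_j)$ and $\mu=\mathbb X(\beta^*-b)$,

$$D_j(G,b,\ell)-\beta^*_j=n^{-1}\langle a_j,\operatorname{trim}_\ell(\mu+\varepsilon)-\mu\rangle+\langle n^{-1}\mathbb X^\top a_j-e_j,\beta^*-b\rangle .$$

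Lemma 3 bounds the first term. By (4), the second is at most $Cd^{-1/2}\|\beta^*_{G^c}\|_1$ in modulus, and $d\ge cn/L$. ∎

### 5.4 The oracle least squares fit

In this and the next subsection we work with block 2, and $N=\lceil8L\rceil$. The set $\bar S=S\cup T_0$ is fixed, contains the support of $\Delta$, and has at most $2\bar s$ elements. Let $\gamma^\circ$ be the least squares fit of $\tilde R$ on the variables in $\bar S$, and let

$$\xi=n^{-1}\mathbb X^\top(\tilde R-\mathbb X\gamma^\circ)$$

be its score, so that $\xi_{\bar S}=0$.

In this subsection, subscripts on matrices select rows and columns. Let $Q=\mathbb X_{\cdot\bar S}^\top\mathbb X_{\cdot\bar S}$, which is invertible by (11). Let $A$ be the $n\times p$ matrix with columns

$$a_j=n\,\mathbb X_{\cdot\bar S}Q^{-1}e_j\quad(j\in\bar S),\qquad a_j=\mathbb X_{\cdot j}-\mathbb X_{\cdot\bar S}Q^{-1}\mathbb X_{\cdot\bar S}^\top\mathbb X_{\cdot j}\quad(j\notin\bar S),$$

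with $A=0$ if $Q$ is singular. Then

$$n^{-1}\langle a_j,\tilde R-\mathbb X\Delta\rangle=\begin{cases}\gamma_j^\circ-\Delta_j,&j\in\bar S,\\ \xi_j,&j\notin\bar S.\end{cases} \tag{15}$$

**Lemma 5 (Leave-out bound).** *Outside an event of probability at most $\delta/40$, we have $\|A_{IJ}\|_F^2\le CNk_0$ for all row sets with $|I|=N$ and all column sets with $|J|\le k_0$.*

*Proof.* It suffices to treat $|J|=\min(k_0,p)$. Fix $I$ and $J$. Let $\mathcal E_I$ be the event that

$$\tfrac\kappa4\|u\|_2\le n^{-1/2}\|\mathbb X_{I^c\cdot}u\|_2\le2B\|u\|_2\qquad\text{for all }3\bar s\text{-sparse }u .$$

It depends only on the rows outside $I$. It is implied by (11), since $n^{-1}\|\mathbb X_{I\cdot}u\|_1\le2B\sqrt{N/n}\,\|u\|_2\le\frac\kappa4\|u\|_2$.

On $\mathcal E_I$ put $Z=\mathbb X_{I\bar S}$ and $Q_-=Q-Z^\top Z$. Let $U$ be the $p\times|J|$ matrix with columns

$$u_j=nQ_-^{-1}e_j\quad(j\in\bar S),\qquad u_j=e_j-Q_-^{-1}\mathbb X_{I^c\bar S}^\top\mathbb X_{I^cj}\quad(j\notin\bar S),$$

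where vectors indexed by $\bar S$ are padded with zeros. Then $U$ depends only on the rows outside $I$, and $\|U\|_{\rm op}\le C$ on $\mathcal E_I$.

Let $P=ZQ_-^{-1}Z^\top$, a positive semidefinite matrix. From $(\mathrm{Id}+P)Z=ZQ_-^{-1}Q$ we get

$$ZQ^{-1}=(\mathrm{Id}+P)^{-1}ZQ_-^{-1},\qquad \mathrm{Id}-ZQ^{-1}Z^\top=(\mathrm{Id}+P)^{-1}.$$

For $j\notin\bar S$, the updating formula for least squares gives $A_{Ij}=(\mathrm{Id}-ZQ^{-1}Z^\top)\mathbb X_{I\cdot}u_j$. For $j\in\bar S$ we have $A_{Ij}=nZQ^{-1}e_j$. Together,

$$A_{IJ}=(\mathrm{Id}+P)^{-1}\mathbb X_{I\cdot}U,\qquad\text{so}\qquad\|A_{IJ}\|_F\le\|\mathbb X_{I\cdot}U\|_F .$$

Condition on the rows outside $I$. For a matrix $M$ with rows $M_i^\top$ and $\|M\|_F=1$, we have $\langle M,\mathbb X_{I\cdot}U\rangle=\sum_{i\in I}X_i^\top UM_i$. This sum has mean at most $C\sqrt N$, and after centering it is sub-Gaussian with parameter $C$. A $1/2$-net of at most $5^{Nk_0}$ such matrices yields

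$$\mathbb P\big(\mathcal E_I,\ \|\mathbb X_{I\cdot}U\|_F>C\sqrt{Nk_0}\big)\le e^{-4Nk_0}.$$

There are at most $(en/N)^Np^{k_0}\le e^{2Nk_0}$ pairs $(I,J)$, and $e^{-2Nk_0}\le\delta/40$. ∎

Apply Lemma 3 to the columns of $A$, with $\ell=L$ and $\mu=\mathbb X\Delta$. Since $w\in[0,1]^n$ and $\sum w_i\le N$,

$$\sum_{j\in J}\sum_iw_iA_{ij}^2\le\max_{|I|=N}\|A_{IJ}\|_F^2 .$$

By (13), (15) and Lemma 5, there is thus a level $\lambda_*=C\phi_n$ with

$$\max_{|J|\le k_0}\|\xi_J\|_2\le\lambda_*\sqrt{k_0},\qquad\max_{|J|\le k_0}\|(\gamma^\circ-\Delta)_J\|_2\le\lambda_*\sqrt{k_0},\qquad\|\tilde R\|_n\le n\lambda_* . \tag{16}$$

In particular, apart from their $k_0$ largest entries, both $\xi$ and $\gamma^\circ-\Delta$ are bounded by $\lambda_*$.

### 5.5 Screening and proof of Theorem 1

**Lemma 6 (Screening).** *Suppose that (11), (12) and (16) hold, and let $k_*=\#\{j:0<|\beta^*_j|\le9\theta\lambda_*\}$. Then*

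$$|S\setminus T|\le5(k_*+k_0),\qquad\|\beta^*_{T^c}\|_1\le C\lambda_*(k_*+k_0).$$

*Proof.* Let $S_1=S\setminus T_0$, on which $\Delta=\beta^*$.

*Contraction at one level.* Fix $\lambda\ge2\lambda_*$ and put

$$W=\{j\in S_1:|\gamma_j^\circ|\le2\theta\lambda\},\qquad\rho(\lambda)=\frac{k_0\lambda_*^2}{\lambda^2}+\frac{\|\gamma^\circ_W\|_1}{2\theta\lambda}\le\frac{k_0}4+|W|\le\frac{\bar s}2 .$$

Let $E_t=(U_t\setminus\bar S)\cup(S_1\setminus(W\cup U_t))$ be the set of mistakes after $t$ iterations, and let $n_t=|E_t|$. Then $n_0\le\bar s$.

Suppose that $n_{t-1}\le\bar s$. Write $u=\gamma^t-\gamma^\circ$, $U=U_{t-1}$ and $F=\bar S\cup U$. Comparing the objective (3) at $\gamma^t$ and at $\gamma^\circ$ gives

$$\tfrac12\|\mathbb Xu\|_n^2\le\langle\xi,u\rangle+\lambda\sum_{j\in S_1\setminus U}\min(|u_j|,|\gamma_j^\circ|)-\lambda\|u_{F^c}\|_1 .$$

By (16) and $\xi_{\bar S}=0$, we have $\langle\xi,u\rangle\le\lambda_*\sqrt{k_0}\|u\|_2+\frac\lambda2\|u_{U\setminus\bar S}\|_1+\frac\lambda2\|u_{F^c}\|_1$. Hence

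$$\tfrac12\|\mathbb Xu\|_n^2+\tfrac\lambda2\|u_{F^c}\|_1\le\big(\lambda_*\sqrt{k_0}+\lambda\sqrt{n_{t-1}}\big)\|u\|_2+\lambda\min\big(\|u_W\|_1,\|\gamma_W^\circ\|_1\big). \tag{17}$$

The first entry of the minimum gives $\|u_{F^c}\|_1\le5\sqrt{\bar s}\|u\|_2$. As $|F|\le3\bar s$, (11) applies, and $\frac12\|\mathbb Xu\|_n^2\ge4\|u\|_2^2/\theta$.

Now use the second entry of the minimum, together with $x\|u\|_2\le2\|u\|_2^2/\theta+\theta x^2/8$. Since $|u_j|>\theta\lambda$ on $E_t$, we obtain

$$n_t\le\frac{\|u\|_2^2}{\theta^2\lambda^2}\le\frac{n_{t-1}}8+\rho(\lambda)\le\bar s .$$

The induction therefore continues. As $8^{-t_*}\bar s\le1/2$ and $n_{t_*}$ is an integer,

$$\frac{\|\gamma^{t_*}-\gamma^\circ\|_2^2}{\theta^2\lambda^2}\le\frac12+\frac87\rho(\lambda),\qquad n_{t_*}\le3\rho(\lambda). \tag{18}$$

*The size limit is not reached too early.* Sum $\rho(\lambda)$ over the grid points $\lambda\ge2\lambda_*$. The first terms add up to at most $k_0/3$. Each $j\in S_1$ contributes to the second terms a geometric series with sum at most $2$. By (18), the union of $T_0$ and all these sets $T(\lambda)$ has at most

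$$|\bar S|+k_0+6s\le\bar s+7(s+k_0)\le5\bar s$$

elements. So $T$ contains every one of them.

*The missed coefficients.* Suppose first that $\|\tilde R\|_n\ge2\lambda_*$. By the last bound in (16), the grid contains some $\lambda\in[2\lambda_*,4\lambda_*)$. For this $\lambda$, (16) gives $|W|\le k_*+k_0$. The set $M=S_1\setminus T(\lambda)$ contains $S\setminus T$, and by (18),

$$|M|\le|W|+n_{t_*}\le5(k_*+k_0),\qquad\|\gamma^\circ_M\|_2\le\theta\lambda\sqrt{|M|}+\|\gamma^{t_*}-\gamma^\circ\|_2\le C\lambda_*\sqrt{k_*+k_0}.$$

If instead $\|\tilde R\|_n<2\lambda_*$, then $\|\mathbb X\gamma^\circ\|_n\le\|\tilde R\|_n$ and (11) give $\|\gamma^\circ\|_2\le4\lambda_*/\kappa\le8\theta\lambda_*$. Then $|S_1|\le k_*+k_0$ by (16), and the same bounds hold for $M=S_1$.

In both cases, (16) gives $\|\beta^*_M\|_2\le\|\gamma^\circ_M\|_2+\lambda_*\sqrt{k_0+|M|}$. The Cauchy–Schwarz inequality finishes the proof. ∎

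*Proof of Theorem 1.* Choose $C_2$ with $C_2\phi_n\ge9\theta\lambda_*$, so that $k_*\le k$. Lemma 4 with $G=T$, $b=\hat\beta^{\rm init}$ and $\ell=L$, combined with Lemma 6, gives

$$\|\tilde\beta-\beta^*\|_\infty\le C\phi_n+C\phi_n(k+k_0)\sqrt{L/n}.$$

By (12), this is (6) after enlarging $C_2$.

Under the beta-min condition we have $k=0$, so $\hat S=S$ for every admissible threshold. If $S$ is empty there is nothing more to prove. Otherwise $\hat\beta_j$ coincides, for $j\in S$, with $D_j(S,\hat\beta^{\rm init}_S,\log(e|S|/\delta))$, whose arguments do not depend on block 3. Lemma 4 with $G=J=S$ gives the bound in (7). This bound is smaller than $\beta^*_{\min}$, so the signs are correct. ∎

### 5.6 Proof of Theorem 2

We use block 4 to enlarge $T$ before Step 3. Let $q$ run through the powers of two with $1\le q\le\bar q=\min\{\bar s,n/(50L)\}$. For $z\in\{-1,0,1\}^p$ with at most $2q$ non-zero entries, all outside $T$, put

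$$\hat\vartheta_z=\frac{\sqrt{2q}}n\Big\langle a\big(T\cup\operatorname{supp}z,\ z/\sqrt{2q}\big),\ \operatorname{trim}_{5qL}(Y-\mathbb X\hat\beta^{\rm init})\Big\rangle .$$

Let $(J_q,\hat\gamma)$ minimize

$$\Psi(J,\gamma)=\max_{z:\ \operatorname{supp}z\supseteq J}|\hat\vartheta_z-\langle z,\gamma\rangle|$$

over $J\subseteq T^c$ with $|J|\le q$ and $\gamma$ supported in $J$. Define $\bar\beta$ by Step 3 with $T'=T\cup\bigcup_qJ_q$ in place of $T$. Since $|T'|\le7\bar s$, Lemma 4 gives

$$\|\bar\beta-\beta^*\|_\infty\le C\phi_n+C\sqrt{L/n}\,\|\beta^*_{T'^c}\|_1 . \tag{19}$$

Let $q_0=|S\setminus T|$. If $q_0=0$ or $k\le k_0$, then (8) follows as in Theorem 1. Otherwise $1\le q_0\le10k$ by Lemma 6.

Suppose that $2q_0\le\bar q$, and take the power of two $q\in[q_0,2q_0)$. There are at most $(ep)^{4q}$ vectors $z$, so Lemma 3 applies with $\ell=5qL$. If $\operatorname{supp}z\supseteq S\setminus T$, then $\Delta$ is supported where the equality in (4) holds, and $\langle z,\Delta\rangle=\langle z,\beta^*_{T^c}\rangle$. Hence

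$$\Psi(J_q,\hat\gamma)\le\Psi(S\setminus T,\beta^*_{T^c})\le C\sqrt q\,\phi(5qL).$$

Choose $z$ with support $J_q\cup(S\setminus T)$ and with the signs of $\beta^*_{T^c}-\hat\gamma$, taking $+1$ where this vector vanishes. It occurs in both maxima, so

$$\|\beta^*_{T'^c}\|_1\le\|\beta^*_{T^c}-\hat\gamma\|_1\le C\sqrt q\,\phi(5qL).$$

With (19) and $q\le20k$, this proves (8).

If $2q_0>\bar q$, then $kL/n\ge c$ by (12). Now $\|\beta^*_{T^c}\|_1\le\sqrt{q_0}\|\Delta\|_2\le C\sigma\sqrt k$, and (8) follows from (19) because $3/2-1/m\ge1/2$. ∎

### 5.7 Proof of Theorem 3

We use a tournament in the spirit of Lugosi and Mendelson (2020), with matches decided by Lemma 3. Put $\eta=1/(16K)$ and $M=32K^2$.

For a fixed support of size at most $3s$, the sets $\{x:|v^\top x|\ge t\}$ and $\{x:|v^\top x|>t\}$ form a class of VC dimension at most $Cs$. Apply the VC inequality, a union bound over supports, (5) and (9). With probability at least $1-\delta/40$ in each block, all $3s$-sparse unit vectors $v$ then satisfy

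$$\#\{i:|X_i^\top v|\ge1/K\}\ge\frac n{2K},\qquad\#\{i:|X_i^\top v|>M\}\le\eta n . \tag{20}$$

*Initial estimator.* In block 1, choose any $s$-sparse $b$ for which at most $\eta n$ residuals exceed $M\sigma$ in modulus. By Chernoff's bound, $\beta^*$ qualifies with probability at least $1-\delta/40$. By (20), some row has both residuals at most $M\sigma$ in modulus and $|X_i^\top(b-\beta^*)|\ge\|b-\beta^*\|_2/K$. Thus $\|b-\beta^*\|_2\le2KM\sigma$.

**Lemma 7 (Row selection).** *Under (20), for each $G$ with $|G|\le3s$ there is a row set $H_G$, depending only on $\mathbb X$, such that for all $v$ supported in $G$,*

$$\|(\mathbb Xv)_{H_G}\|_n\le12M\|v\|_2,\qquad n^{-1}\|(\mathbb Xv)_{H_G}\|_1\ge\|v\|_2/(4K^2).$$

The proof is in the appendix. We now work in block 2. Let $u$ be supported in $G$ with $\|u\|_2\le1$. By the duality argument of Lemma 4, there is a vector $a$ supported in $H_G$ with $\|a\|_\infty\le4K^2$ and $(n^{-1}\mathbb X^\top a)_G=u$. Take the one of least Euclidean norm, which is odd in $u$, and put

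$$\hat\vartheta(G,u,\ell)=\langle u,b\rangle+n^{-1}\big\langle a,\operatorname{trim}_\ell((Y-\mathbb Xb)_{H_G})\big\rangle .$$

If $G\supseteq S\cup\operatorname{supp}b$, then Lemma 3 applies with $H=H_G$ and $\mu=\mathbb X(\beta^*-b)$. It bounds $|\hat\vartheta(G,u,\ell)-\langle u,\beta^*\rangle|$ by $C\phi(\ell)$.

*The tournament.* Let $z\ne z'$ be $s$-sparse vectors in $\{-1,0,1\}^p$ which differ in $q$ places. Let $G$ be the union of the supports of $z$, $z'$ and $b$. Define

$$\Theta(z,z')=\begin{cases}2\sqrt q\ \hat\vartheta\big(G,(z-z')/(2\sqrt q),5qL\big),&50qL\le n,\\ \langle z-z',b\rangle,&\text{otherwise.}\end{cases}$$

Let $z^*=\operatorname{sign}(\beta^*)$. At most $(2p)^q$ vectors $z'$ differ from $z^*$ in $q$ places. Apply Lemma 3 for each $q\le n/(50L)$, with $2^{-q}\delta$ in place of $\delta$. With probability at least $1-\delta/40$,

$$|\Theta(z^*,z')-\langle z^*-z',\beta^*\rangle|\le Cq\phi_n\qquad\text{for all }z'. \tag{21}$$

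In the first case this uses $\phi(5qL)\le\sqrt{5q}\,\phi_n$. In the second it uses $\|b-\beta^*\|_2\le C\sigma$ and $\phi_n\ge\sigma\sqrt{L/n}\ge\sigma/\sqrt{50q}$.

Let $t=2C\phi_n$ with $C$ from (21). Say that $z$ beats $z'$ if $\Theta(z,z')>t(\|z\|_0-\|z'\|_0)$. By antisymmetry, at most one vector beats all others. If $\beta^*_{\min}\ge2t$, each place where $z'$ differs from $z^*$ contributes at least $t$ to

$$\langle z^*-z',\beta^*\rangle-t(\|z^*\|_0-\|z'\|_0).$$

By (21), $z^*$ therefore beats all others.

Let $\hat S$ be the support of the winner. For $j\in\hat S$ put $\hat\beta_j=\hat\vartheta(\hat S\cup\operatorname{supp}b,e_j,\log(e|\hat S|/\delta))$, and put $\hat\beta_j=0$ otherwise. One more application of Lemma 3, for the fixed set $S$, gives (7). ∎

### 5.8 Proof of Theorem 4

(a) Let $X$ be uniform on $\{-1,1\}^p$, and let $\zeta$ be an independent Bernoulli variable with mean $\pi=\log(p/\delta)/(2n)\ge L/(4n)$. Under $P_j$ let $Y=\tau\zeta X_j$. Under $P_0$ let $Y=\tau\zeta\omega$ with an independent random sign $\omega$. The coefficient vectors are $\pi\tau e_j$ and $0$, and $\mathbb E|\varepsilon|^m\le2\pi\tau^m$. The choice $\tau=\phi_n/(4\pi)$ therefore satisfies Assumption 1.

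Let $A_j$ be the event that the estimator returns the sign vector $e_j$. If the estimator succeeds under $P_0$, then $P_0^{\otimes n}(A_j)\le\delta/p$ for some $j$. Since $\int(dP_j/dP_0)^2dP_0=1+\pi$, Cauchy–Schwarz gives

$$P_j^{\otimes n}(A_j)^2\le(\delta/p)e^{n\pi}=(\delta/p)^{1/2}<(3/4)^2 .$$

So it fails under $P_j$. An $\ell_\infty$ error below $\phi_n/8$ would identify the law by thresholding. For the last claim, use the same construction on the $s$ coordinates of $S$, and add a large known vector supported on $S$ to all coefficient vectors.

(b) Let $\pi=k\log(p)/n$. Let $v\in\mathbb R^p$ have $k-1$ entries equal to $\frac16(\log(p)/n)^{1/2}$, at uniformly random positions in $\{2,\dots,p\}$, and zeros elsewhere. Then $\pi/72\le\|v\|_2^2\le\pi/36$.

Let $(g,X)\in\mathbb R^{1+p}$, with coordinates numbered from $0$, be centered Gaussian with covariance $\mathrm{Id}+wv^\top+vw^\top$, where $w=\pi^{-1/2}e_0+e_1$. Note that $\|w\|_2^2\|v\|_2^2\le1/18$. Let $Y=\tau\zeta g$, where $\zeta$ is an independent Bernoulli variable with mean $\pi$ and $\tau=\sigma\pi^{-1/m}/2$. Call the law of $(X,Y)$ $P_v$, and let $P_0$ correspond to $v=0$.

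Assumption 1 holds with $K=2$, since $\mathbb E|\varepsilon|^m\le2^m\mathbb E|Y|^m\le\sigma^m$. The model (1) holds with the $k$-sparse vector

$$\beta^*=\tau\sqrt\pi\ \frac{v-\|v\|_2^2\,e_1}{1-\|v\|_2^2},\qquad|\beta_1^*|\ge\frac{\sigma}{144}\,\pi^{3/2-1/m}.$$

For centered Gaussian laws with covariances $\mathrm{Id}+M$ and $\mathrm{Id}+M'$, the product of their densities relative to the standard normal law has mean $\det(\mathrm{Id}-MM')^{-1/2}$ under that law. Treating $\zeta=1$ and $\zeta=0$ separately gives

$$\int\frac{dP_v}{dP_0}\frac{dP_{v'}}{dP_0}\,dP_0=\frac\pi{1-\|w\|_2^2\langle v,v'\rangle}+\frac{1-\pi}{1-\langle v,v'\rangle}\le1+6\langle v,v'\rangle .$$

For independent $v,v'$, the overlap of the supports is hypergeometric, and its moment generating function is dominated by the binomial one. The $\chi^2$ divergence of the mixture of the $P_v^{\otimes n}$ from $P_0^{\otimes n}$ thus satisfies

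$$1+\chi^2\le\mathbb E\,e^{6n\langle v,v'\rangle}\le\big(1+kp^{-5/6}\big)^k\le\exp(p^{-1/6})\le2.03 ,$$

because $p\ge k^3\ge8$. The total variation distance is at most $0.51$. Any test between $P_0^{\otimes n}$ and the mixture therefore errs with probability more than $1/5$ under one of them, and the claim follows with $c=1/288$. ∎

## Appendix: Further technical proofs

*Proof of Lemma 1.* Fix a unit vector $u$. Assumption 1(iii) gives $\mathbb E\exp((u^\top X_1)^2/(6K^2))\le2$, so $\mathbb P(\|\mathbb Xu\|_n^2>12K^2)\le e^{-n}$. Hölder's inequality $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$, together with (ii) and (iii), gives $\mathbb E|u^\top X_1|\ge4\kappa$ for some $\kappa\in(0,1)$ depending only on $K$. By Hoeffding's inequality for sub-Gaussian variables, $\mathbb P(n^{-1}\|\mathbb Xu\|_1<2\kappa)\le e^{-cn}$.

Put $B_0=2\sqrt{12}K$. On each support of size $\min(d,p)$, take a net of the unit sphere with mesh $\kappa/B_0$. These nets have at most $\exp(Cd\log(e+p/d))$ points in total. If $c_0$ is small, a union bound shows that with probability at least $1-2e^{-c_0n}$,

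$$\kappa\|u\|_2\le n^{-1}\|\mathbb Xu\|_1\le\|\mathbb Xu\|_n\le B_0\|u\|_2\qquad\text{for all }d\text{-sparse }u .$$

Split a general $u$ into groups $u^{(0)},u^{(1)},\dots$ of $d$ entries, in order of decreasing modulus. Then $\sum_{l\ge1}\|u^{(l)}\|_2\le\|u\|_1/\sqrt d$, and the triangle inequality gives (10) with $B=B_0+\kappa$. ∎

*Proof of Lemma 2.* Let $M=128B^2/\kappa^2$ and $O=\{i:|\varepsilon_i|>M\sigma\}$. By Markov's and Chernoff's inequalities, $|O|\le2n/M$ except with probability $e^{-n/(3M)}\le\delta/40$.

Let $\beta^*+u$ be the minimizer in Step 1. The difference $|\varepsilon_i-X_i^\top u|-|\varepsilon_i|$ is at least $|X_i^\top u|-2M\sigma$ outside $O$, and at least $-|X_i^\top u|$ on $O$. Hence

$$0\ge\frac1n\|\mathbb Xu\|_1-\frac2n\|(\mathbb Xu)_O\|_1-2M\sigma+\frac{2B}{\sqrt d}\big(\|u\|_1-2\sqrt s\|u\|_2\big).$$

By Cauchy–Schwarz and (10), $\frac2n\|(\mathbb Xu)_O\|_1\le\frac\kappa4(\|u\|_2+\|u\|_1/\sqrt d)$. Insert this, the lower bound in (10), and $4B\sqrt{s/d}\le\kappa/4$. The terms in $\|u\|_1$ have a non-negative total coefficient, so $\frac\kappa2\|u\|_2\le2M\sigma$. Since $\beta^*$ is $\bar s$-sparse, keeping the $\bar s$ largest entries at most doubles the error. ∎

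*Proof of Lemma 7.* We use the duality and Gaussian rounding argument familiar from robust mean estimation (Depersin and Lecué, 2022). Write $x_i$ for the restriction of $X_i$ to $G$.

Let $\Gamma$ be positive semidefinite with trace one, and let $g\sim\mathcal N(0,\Gamma)$. If $x_i^\top\Gamma x_i>64M^2$, then $|x_i^\top g|>2M$ has probability at least $3/4$. So does $\|g\|_2\le2$. Hence $|x_i^\top g|>M\|g\|_2$ has probability at least $1/2$. Taking expectations in the second part of (20) shows that there are at most $2\eta n$ such rows.

Let $\mathcal W=\{w\in[0,1]^n:\sum_i(1-w_i)\le2\eta n\}$. We have shown that

$$\max_\Gamma\ \min_{w\in\mathcal W}\ \frac1n\sum_iw_i\,x_i^\top\Gamma x_i\le64M^2 .$$

By the minimax theorem, some $w\in\mathcal W$ satisfies $n^{-1}\sum_iw_ix_ix_i^\top\preceq64M^2\,\mathrm{Id}$. The set $H_G=\{i:w_i\ge1/2\}$ then satisfies the upper bound. It omits at most $4\eta n=n/(4K)$ rows, so the first part of (20) gives the lower bound. ∎

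## References

Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.

Chen, Z., Li, J., Tian, K. and Zhu, Y. (2026). Separating oblivious and adaptive models of variable selection. arXiv:2602.16568.

Depersin, J. and Lecué, G. (2022). Robust sub-Gaussian estimation of a mean vector in nearly linear time. *Ann. Statist.* 50.

Fan, J., Li, Q. and Wang, Y. (2017). Estimation of high dimensional mean regression in the absence of symmetry and light tail assumptions. *J. R. Stat. Soc. B* 79.

Hermann, P. and Holzmann, H. (2020). Support estimation and sign recovery in high-dimensional heteroscedastic mean regression. arXiv:2011.01591.

Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15.

Li, Y., Zheng, Z., Zhou, J. and Zhu, Z. (2021). High-dimensional inference via hybrid orthogonalization. arXiv:2111.13391.

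Lugosi, G. and Mendelson, S. (2020). Risk minimization by median-of-means tournaments. *J. Eur. Math. Soc.* 22.

Lugosi, G. and Mendelson, S. (2021). Robust multivariate mean estimation: the optimality of trimmed mean. *Ann. Statist.* 49.

Ndaoud, M. and Tsybakov, A. B. (2020). Optimal variable selection and adaptive noisy compressed sensing. *IEEE Trans. Inform. Theory* 66.

Pan, X., Sun, Q. and Zhou, W.-X. (2021). Iteratively reweighted $\ell_1$-penalized robust regression. *Electron. J. Stat.* 15.

Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.* 43.

Sun, Q., Zhou, W.-X. and Fan, J. (2020). Adaptive Huber regression. *J. Amer. Statist. Assoc.* 115.

Tajdini, A., Lee, J. C. H., Scarlett, J. and Jamieson, K. (2026). Optimal linear regression without a variance. arXiv:2611.27983.

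Wainwright, M. J. (2009). Information-theoretic limits on sparsity recovery in the high-dimensional and noisy setting. *IEEE Trans. Inform. Theory* 55.

Wang, L. (2013). The $L_1$ penalized LAD estimator for high dimensional linear regression. *J. Multivariate Anal.* 120.

Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76.

Zhang, T. (2013). Multi-stage convex relaxation for feature selection. *Bernoulli* 19.

Zhou, K., Zhang, X., Zhang, W. and Wang, D. (2026). Two-stage robust sparse gradient methods for regression under heavy-tailed designs. arXiv:2601.05669.
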